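\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\rem}{\noindent{\sc Remark.}\ }
\newcommand{\eop}{\ $\blacksquare$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathfrak M}
\newcommand{\g}{\mathfrak g}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Chevalley Involutions and Quantum Cohomology]
{Chevalley Involutions and the\\ Quantum Cohomology of Quiver Varieties}
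\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Maulik and Okounkov, we show that the equivariant quantum cohomology of a Nakajima quiver variety need not be generated by divisors, even when all equivariant parameters are generic. The obstruction is a geometric form of the Chevalley involution, which Millson and Toledano Laredo used to decompose the Casimir connection on zero weight spaces. For a fundamental weight $\omega$ of type $D$ or $E$, we prove that divisors generate for the variety of highest weight $\omega+\omega^*$ and weight zero if, and only if, $\omega$ is minuscule. When $\omega$ is the highest root, the quantum cohomology is semisimple and the divisors generate exactly the invariants of the involution. Finally, we give quiver varieties whose quantum connections split into arbitrarily many summands for all values of the parameters.
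\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum cohomology of symplectic resolutions is a rich source of flat connections, many of which were first met in representation theory \cite{OP,BMO}. For a Nakajima quiver variety $X$, Maulik and Okounkov \cite{MO} showed that quantum multiplication by a divisor $D$ is given, up to a scalar and to signs in the variables $q$, by
$$D\cup\ +\ \hbar\sum_{\alpha>0}(D,\alpha)\,\frac{q^\alpha}{1-q^\alpha}\,e_\alpha e_{-\alpha}.$$
Here the $e_{\pm\alpha}$ are root vectors in a Lie algebra attached to the quiver. For a Dynkin quiver, these operators are the coefficients of the trigonometric Casimir connection of \cite{TL}.

Let $QH(X)$ be the quantum cohomology of $X$, equivariant for a maximal torus $T$ of its natural symmetry group, with all parameters generic. Let
$$\D(X)\subseteq QH(X)$$
be the subalgebra generated by divisors. When $\D(X)=QH(X)$, the above formula determines the whole ring. This is so for the Hilbert scheme of the plane \cite{OP} and for moduli spaces of framed sheaves on it \cite{MO}, although their classical cohomology is not generated by divisors. It is also so for hypertoric varieties \cite{MS}, and it is conjectured for Hilbert schemes of $A_n$ surfaces \cite{MOb}. The following question goes back to Maulik and Okounkov (see \cite[Ch.~1]{MO}).

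\medskip
\noindent{\sc Question.} {\it Is $QH(X)$ generated by divisors for every quiver variety $X$? In particular, is the joint spectrum of quantum multiplication by divisors always simple?}
\medskip

We answer both parts in the negative. To state the result, let $\g$ be a simply--laced simple Lie algebra, with longest Weyl group element $w_0$, and set $\lambda^*=-w_0\lambda$. Write $\M(\lambda,\mu)$ for the quiver variety attached to the weight $\mu$ of the simple module of highest weight $\lambda$. Fundamental weights are numbered as in \cite{Bo}. In section \ref{se:non}, we prove

\begin{theorem}\label{th:main}
Let $\g$ be of type $D$ or $E$, and let $\omega$ be a fundamental weight.
\begin{enumerate}
\item[(i)] The quantum cohomology of $X=\M(\omega+\omega^*,0)$ is generated by divisors if, and only if, $\omega$ is minuscule.
\item[(ii)] The quantum cohomology of $X=\M(\omega,0)$ is not generated by divisors if $\omega$ is $\omega_4$ in type $E_6$, one of $\omega_3,\omega_4$ in type $E_7$, or one of $\omega_2,\ldots,\omega_7$ in type $E_8$.
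\end{enumerate}
In each of the negative cases, the second Chern character of some tautological bundle lies outside $\D(X)$, and the quantum connection is reducible for all values of the equivariant parameters.
\end{theorem}

The first example in (ii) has dimension six. Theorem \ref{th:main} also decides for which Dynkin quivers the Question has a positive answer.

\begin{corollary}\label{co:dynkin}
Divisors generate the quantum cohomology of all the quiver varieties of a Dynkin quiver if, and only if, that quiver is of type $A$.
\end{corollary}

The idea of the proof is taken from Millson and Toledano Laredo \cite{MTL}. They observed that the Chevalley involution of $\g$ fixes the residues $e_\alpha f_\alpha+f_\alpha e_\alpha$ of the Casimir connection. It therefore decomposes that connection on the zero weight space of a self--dual module whenever it does not act there as a scalar. They used this to disprove the conjecture of Kwon and Lusztig on quantum Weyl groups.

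In our setting the involution has to be a ring automorphism, and it has to fix every equivariant parameter. In section \ref{se:inv}, we obtain it from an automorphism $\Theta$ of $X$, which is trivial on $H^2(X)$ but changes the sign of the even Chern characters of the tautological bundles. It commutes with $T$ because the framing space has dimension at most two, so that its dual is isomorphic to it up to a character.

The construction of $\Theta$ uses known ingredients, namely transposition and the reflection functors of Lusztig, Maffei and Nakajima \cite{Lu1,Ma,Na3}. Their composite was considered by Lusztig \cite{Lu2}, and its fixed loci were studied by Li \cite{Li} in connection with symmetric pairs. To our knowledge, its bearing on the Question has not been noticed before.

In section \ref{se:exact}, we show that $\Theta$ is the only obstruction in a family of eight--dimensional examples. Let $R$ be the root system of $\g$, $\ell$ its rank and $\vartheta$ its highest root.

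\begin{theorem}\label{th:exact}
Let $\g$ be of type $D$ or $E$, and $X=\M(2\vartheta,0)$. Then $QH(X)$ is a semisimple algebra of dimension $|R|+(\ell+1)^2$, and $\D(X)$ is the subalgebra fixed by $\Theta$. Its codimension is $\ell(\ell+1)/2$.
\end{theorem}

In type $D_4$, for example, the divisors generate a subalgebra of dimension $39$ in an algebra of dimension $49$. Finally, we show in section \ref{se:wild} that the failure can be arbitrarily large.

\begin{theorem}\label{th:wild}
For any $k\geq1$, there is a quiver variety $X_k$, attached to a tree and to a dimension vector with no zero entry, such that
\begin{enumerate}
\item[(i)] the quantum connection of $X_k$ is a direct sum of $2^k$ non--zero subconnections, for all values of the equivariant parameters;
\item[(ii)] the $\D(X_k)$--module $QH(X_k)$ needs at least $(5/3)^k$ generators.
\end{enumerate}
\end{theorem}

Our results say nothing about quivers of affine type $A$, and leave the conjecture of \cite{MOb} open.

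\section{Quiver varieties and their quantum cohomology}

\subsection{Quiver varieties}

All quivers in this paper are trees. Let $I$ be the set of vertices. Each edge gives two arrows $h,\bar h$, and an orientation is a sign $\varepsilon(h)=-\varepsilon(\bar h)$. Let $V,W$ be $I$--graded vector spaces of dimensions $v,w$. Consider the collections $x=(B,a,b)$ of linear maps
$$B_h:V_{s(h)}\to V_{t(h)},\qquad a_i:W_i\to V_i,\qquad b_i:V_i\to W_i$$
which satisfy, for every $i\in I$,
\begin{equation}\label{eq:moment}
\sum_{t(h)=i}\varepsilon(h)B_hB_{\bar h}+a_ib_i=0.
\end{equation}
We call these {\it solutions}. Set $\wt V_i=W_i\oplus\bigoplus_{t(h)=i}V_{s(h)}$ and
$$\iota_i=(b_i,B_{\bar h}):V_i\to\wt V_i,\qquad p_i=(a_i,\varepsilon(h)B_h):\wt V_i\to V_i.$$
Then \eqref{eq:moment} reads $p_i\iota_i=0$. The equations at the other vertices involve $\iota_i$ and $p_i$ only through the product $\iota_ip_i$.

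A solution is {\it stable} if no proper graded $B$--invariant subspace of $V$ contains $\im a$. It is {\it costable} if no non--zero such subspace lies in $\Ker b$. The maps $p_i$ are surjective in the first case, and the $\iota_i$ are injective in the second.

The quiver variety $X$ is the quotient of the set of stable solutions by $G_v=\prod GL(V_i)$ \cite{Na1,Na2}. It is smooth, and the $V_i$ descend to tautological bundles $\V_i$ on it. The group $G_w=\prod GL(W_i)$ acts by $g\cdot x=(B,ag^{-1},gb)$, with the scalars acting trivially on $X$. The group $\C^*$ acts by multiplying all the maps by the same number. We set
$$T=T_w\times\C^*,$$
where $T_w$ is a maximal torus of $G_w$. In \cite{MO}, one may also rescale $B_h$ and $B_{\bar h}$ by inverse factors. On a tree, such a rescaling agrees modulo $G_v$ with a central element of $G_w$. Thus $T$ accounts for all the equivariant parameters of \cite{MO}.

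When the tree is the Dynkin diagram of $\g$, we set
$$\lambda=\sum w_i\omega_i,\qquad\mu=\lambda-\sum v_i\alpha_i,\qquad X=\M(\lambda,\mu).$$
We denote the simple module of highest weight $\lambda$ by $L_\lambda$, and normalise the roots by $(\alpha,\alpha)=2$. Then
\begin{equation}\label{eq:weight}
\dim\wt V_i-2\dim V_i=(\mu,\alpha_i).
\end{equation}
We shall use the following known facts.

\begin{theorem}\label{th:facts}\hfill
\begin{enumerate}
\item[(i)] {\rm\cite{CB,MN}} A non--empty quiver variety $X$ is connected, and $H^*(X,\Z)$ is generated by the Chern classes of the $\V_i$.
\item[(ii)] {\rm\cite[Ch.~2]{MO}} Let $W=\bigoplus_sW^s$ be the decomposition into eigenlines of $T_w$. Taking direct sums identifies $X^{T_w}$ with the disjoint union, over all decompositions $v=\sum_sv^s$, of the products of the quiver varieties of dimension $v^s$ and framing $W^s$.
\item[(iii)] {\rm\cite[\S10]{Na2}} $\M(\lambda,\mu)$ is non--empty if, and only if, $\mu$ is a weight of $L_\lambda$. It then has dimension $(\lambda,\lambda)-(\mu,\mu)$, and it contains costable points if $\mu$ is dominant.
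\end{enumerate}
\end{theorem}

By (i), $X$ has no odd cohomology. Hence $H_2(X,\Z)$ is torsion--free, and $H_T^*(X)=H_T^*(X,\C)$ is a free module over $H^*_T(\mathrm{pt})$ which reduces to $H^*(X,\C)$.

\subsection{The divisor algebra}

Since $X^T$ is projective, the equivariant Gromov--Witten invariants of $X$ and its Poincar\'e pairing are defined by localisation. The quantum product is given by
$$\langle\gamma_1*\gamma_2,\gamma_3\rangle=\sum_{\beta\in H_2(X,\Z)}q^\beta\,\langle\gamma_1,\gamma_2,\gamma_3\rangle_{0,3,\beta}.$$
Let $\Lambda$ be the ring of formal series in the $q^\beta$, with $\beta$ effective and coefficients in the fraction field of $H^*_T(\mathrm{pt})$. Let $\K$ be the fraction field of $\Lambda$. Then
$$QH(X)=H_T^*(X)\otimes_{H^*_T(\mathrm{pt})}\K$$
is a commutative Frobenius algebra, and $\D(X)$ is its $\K$--subalgebra generated by $H^2_T(X)$. If the operators $D*$ have simple joint spectrum, they generate an algebra of dimension $\dim QH(X)$, so that $\D(X)=QH(X)$.

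The quantum connection is $\nabla_D=\partial_D-D*$, where $D\in H^2_T(X)$ and $\partial_Dq^\beta=(D,\beta)q^\beta$. Its coefficients are polynomial in the equivariant parameters \cite{MO}, so these may be given arbitrary values.

\begin{lemma}\label{le:criterion}
Let $\sigma$ be an involution of $X$ which commutes with $T$ and fixes the classes $c_1(\V_i)\in H^2(X,\C)$.
\begin{enumerate}
\item[(i)] $\sigma^*$ is an automorphism of the Frobenius algebra $QH(X)$ which fixes $H^2_T(X)$, and therefore $\D(X)$, pointwise.
\item[(ii)] For all values of the equivariant parameters, the eigenspaces of $\sigma^*$ are subconnections of $\nabla$. Their ranks are the dimensions of the eigenspaces of $\sigma^*$ on $H^*(X,\C)$.
\end{enumerate}
\end{lemma}

\pf (i) By theorem \ref{th:facts}, $\sigma$ acts trivially on $H^2(X,\C)$, and hence on $H_2(X,\Z)$. It therefore acts on each moduli space of stable maps of class $\beta$. This action preserves the equivariant virtual class and commutes with evaluation, so $\sigma^*$ preserves the pairing and the product.

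If $D\in H^2_T(X)$, then $c=\sigma^*D-D$ vanishes in $H^2(X,\C)$ and so lies in $H^2_T(\mathrm{pt})$. Applying $\sigma^*$ gives $c=-c$.

(ii) By (i), $\sigma^*$ commutes with $\nabla$. Its eigenspaces on $H^*_T(X)$ are graded direct summands of a free module. They are therefore free, and they reduce to the eigenspaces on $H^*(X,\C)$.\eop

The positive half of theorem \ref{th:main} is the following standard observation.

\begin{proposition}\label{pr:minuscule}
If $\lambda$ is a sum of minuscule fundamental weights, then $QH(\M(\lambda,\mu))$ is generated by divisors.
\end{proposition}

\pf If $\omega$ is minuscule, every non--empty $\M(\omega,\nu)$ is a point by theorem \ref{th:facts}. The fixed points of $T_w$ on $\M(\lambda,\mu)$ are therefore isolated, and are determined by their decompositions $v=\sum v^s$. At such a point, the $T_w$--weight of $\det\V_i$ is $\sum_sv_i^sa_s$, where $a_s$ is the weight of $W^s$. Thus divisors separate the fixed points, and some monomials in them form a basis of localised equivariant cohomology. The corresponding quantum monomials reduce to these at $q=0$, and so form a basis of $QH$.\eop

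\section{The Chevalley involution of a quiver variety}\label{se:inv}

From now on, $\g$ is of type $D$ or $E$. Define the diagram automorphism $i\mapsto i^*$ by $\alpha_{i^*}=\alpha_i^*$, and orient all edges towards the trivalent vertex. Then $\varepsilon(h^*)=\varepsilon(h)$.

\subsection{Reflection functors}

For a regular integral weight $\zeta$, let $\M_\zeta(\lambda,\mu)$ be the GIT quotient of the set of solutions for the stability parameter with components $(\zeta,\alpha_i)$. We choose the sign so that the $\zeta$--stable solutions are the stable ones for $\zeta=\rho=\sum\omega_i$, and the costable ones for $\zeta=-\rho$.

Let $x$ be a solution for which $p_i$ is surjective. Define a new solution $S_ix$ by replacing $V_i$ with $V_i'=\Ker p_i$, taking $\iota_i'$ to be the inclusion, and setting $p_i'=\iota_ip_i$. The remaining data are left unchanged.

\begin{theorem}[\cite{Lu1,Ma,Na3}]\label{th:reflection}
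If $(\zeta,\alpha_i)>0$, then $p_i$ is surjective for every $\zeta$--stable solution, and $S_i$ induces an isomorphism
$$S_i:\M_\zeta(\lambda,\mu)\longrightarrow\M_{s_i\zeta}(\lambda,s_i\mu).$$
\end{theorem}

Fix a reduced expression $w_0=s_{i_N}\cdots s_{i_1}$. Since $(s_{i_{r-1}}\cdots s_{i_1}\rho,\alpha_{i_r})>0$ for each $r$, we obtain an isomorphism
$$S=S_{i_N}\cdots S_{i_1}:\M_\rho(\lambda,\mu)\longrightarrow\M_{-\rho}(\lambda,w_0\mu).$$
By its construction, $S$ is compatible with direct sums of solutions.

On any of these varieties, let $u$ be the homomorphism from the weight lattice to non--equivariant $K$--theory given by $u(\omega_j)=[\V_j]-\operatorname{rk}\V_j$.

\begin{lemma}\label{le:S}\hfill
\begin{enumerate}
\item[(i)] $S^*u(\omega_i)=-u(\omega_{i^*})$.
\item[(ii)] If $\mu=0$ and $x$ is both stable and costable, then $Sx$ is isomorphic to $x$.
\end{enumerate}
\end{lemma}

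\pf (i) We have $S_i^*\V_j=\V_j$ for $j\neq i$, and an exact sequence
$$0\to S_i^*\V_i\to W_i\oplus\bigoplus_{j\sim i}\V_j\to\V_i\to0,$$
where $j\sim i$ means that $j$ is adjacent to $i$. Since $s_i\omega_i=-\omega_i+\sum_{j\sim i}\omega_j$, this says that $S_i^*\circ u=u\circ s_i$. Hence $S^*\circ u=u\circ w_0$.

(ii) The map $\iota_i$ is injective, $p_i$ is surjective, and $\dim\wt V_i=2\dim V_i$ by \eqref{eq:weight}. Thus $\iota_i$ is an isomorphism of $V_i$ onto $\Ker p_i$, and it identifies $x$ with $S_ix$. This holds for every $i$.\eop

\subsection{Transposition}

Denote dual spaces and transposed maps by ${}^\vee$. For a solution $x$, set $V^t_i=V_{i^*}^\vee$, $W^t_i=W_{i^*}^\vee$ and
$$B^t_h=\varepsilon(h)\,B_{\bar h^*}^\vee,\qquad a^t_i=b_{i^*}^\vee,\qquad b^t_i=-a_{i^*}^\vee.$$
The left--hand side of \eqref{eq:moment} for $x^t$ at $i$ is minus the transpose of that for $x$ at $i^*$. So $x^t$ is a solution, with framing $W^t$. Passing to annihilators shows that $x\mapsto x^t$ exchanges stability and costability. We therefore get an isomorphism
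\begin{equation}\label{eq:chevalley}
\M(\lambda,\mu)\longrightarrow\M(\lambda^*,-\mu),\qquad x\longmapsto(Sx)^t.
\end{equation}
This matches the way in which the Chevalley involution of $\g$ carries the weight space $L_\lambda[\mu]$ to $L_{\lambda^*}[-\mu]$.

\subsection{The involution $\Theta$}

Call $\lambda$ {\it admissible} if one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda$ is a self--dual fundamental weight lying in the root lattice;
\item[(b)] $\lambda=\omega+\omega^*$ for a fundamental weight $\omega$.
\end{enumerate}
In both cases, $\lambda$ is self--dual, $0$ is a weight of $L_\lambda$, and $\dim W\leq2$.

Choose a non--zero bilinear form on $W$, alternating if $\dim W=2$. It defines a graded isomorphism $\phi:W\to W^t$. Set
$$\tau(x)=(B^t,\,a^t\phi,\,\phi^{-1}b^t),\qquad\Theta=\tau\circ S.$$
By \eqref{eq:chevalley}, $\Theta$ is an automorphism of $\M(\lambda,0)$, which we call its {\it Chevalley involution}.

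\begin{theorem}\label{th:Theta}
Let $\lambda$ be admissible and $X=\M(\lambda,0)$. Then $\Theta$ is an involution of $X$ which commutes with $G_w\times\C^*$. For any $i\in I$ and $p\geq1$, we have in $H^*(X,\C)$
\begin{equation}\label{eq:ch}
\Theta^*\ch_p(\V_i)=(-1)^{p+1}\ch_p(\V_i).
\end{equation}
In particular, lemma \ref{le:criterion} applies to $\Theta$.
\end{theorem}

\pf Let $X^\circ\subseteq X$ be the set of costable points. It is open, and dense by theorem \ref{th:facts}. It is preserved by $\tau$ and by $G_w\times\C^*$. By lemma \ref{le:S}, $\Theta=\tau$ on $X^\circ$. It therefore suffices to prove the first assertion for $\tau$ acting on $X^\circ$.

We have $\tau^2(x)=(-B,\pm a,\pm b)$, where the sign is the same for $a$ and $b$ and depends only on $\dim W$. Colour the tree with two colours, so that adjacent vertices have different colours. The vertices $i$ and $i^*$ then have the same colour, and so do all the vertices at which $W_i\neq0$. Hence $\tau^2(x)$ is obtained from $x$ by an element of $G_v$ equal to $1$ on one colour and $-1$ on the other. Thus $\tau^2=1$.

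It is clear that $\tau$ commutes with $\C^*$. For $g\in G_w$, we have
$$\tau(g\cdot x)=g'\cdot\tau(x),\qquad g'=\phi^{-1}(g^\vee)^{-1}\phi.$$
Now $g'=g^{-1}$ if $\dim W=1$, and $g'=g/\det g$ if $\dim W=2$. In both cases $g'$ is a scalar multiple of $g$, and so acts on $X$ as $g$ does.

Finally, $\tau^*\V_i=\V_{i^*}^\vee$. By lemma \ref{le:S}, $\Theta^*u(\omega_i)=-u(\omega_i)^\vee$, and \eqref{eq:ch} follows on taking Chern characters.\eop

\rem The bound on $\dim W$ is essential. For example, the duality of $T^*\mathrm{Gr}(2,4)$ fixes $H^2$ and is non--trivial on $H^4$, but it inverts the framing torus. In accordance with proposition \ref{pr:minuscule}, it gives no obstruction for generic equivariant parameters.

\section{Non--generation by divisors}\label{se:non}

\subsection{A non--triviality criterion}

By \eqref{eq:ch}, $\Theta$ acts non--trivially on cohomology as soon as some $\ch_2(\V_i)$ is non--zero. We detect this on a compact surface.

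\begin{proposition}\label{pr:surface}
Let $i,j$ be adjacent vertices, and assume that $2\alpha_i+\alpha_j$ is a weight of $L_\lambda$. Then $\ch_2(\V_i)\neq0$ in $H^4(\M(\lambda,0),\C)$.
\end{proposition}

\pf We use the Hecke modifications of \cite{Na2}. Let $x$ be a stable solution of weight $\mu$, and $k$ a vertex. Since $p_k$ is surjective, \eqref{eq:weight} gives
\begin{equation}\label{eq:hecke}
\dim(\Ker p_k/\im\iota_k)\geq(\mu,\alpha_k).
\end{equation}
Let $U$ be a subspace of codimension $r$ in $\Ker p_k$ which contains $\im\iota_k$. Replace $V_k$ by $V'_k=\wt V_k/U$. Let $p'_k$ be the projection, and let $\iota'_k$ be the composite of $\iota_k$ with the surjection $V'_k\to V_k$ induced by $p_k$. Then $p'_k\iota'_k=0$ and $\iota'_kp'_k=\iota_kp_k$. This defines a solution $x_U$ of weight $\mu-r\alpha_k$.

The solution $x_U$ is stable. Indeed, an invariant subspace containing $\im a$ maps onto $V$, by the stability of $x$. It therefore contains $V_l$ for all $l\neq k$, and hence contains $p'_k(\wt V_k)=V'_k$.

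By theorem \ref{th:facts}, there is a stable solution $x$ of weight $\mu=2\alpha_i+\alpha_j$. Since $(\mu,\alpha_i)=3$, we may choose $U_0\supseteq\im\iota_i$ of codimension $3$ in $\Ker p_i$. Let $U/U_0$ range over the lines in $\Ker p_i/U_0$. The $x_U$ form a family of stable solutions of weight $\alpha_j$ parametrised by $\mathbb P^2$. On this family, $\V_i$ is the quotient of the trivial bundle $\wt V_i/U_0$ by $\mathcal O(-1)$, so that
$$\int_{\mathbb P^2}\ch_2(\V_i)=-\tfrac12.$$

We now modify this family at the vertex $j$. Since $p_j$ is everywhere surjective, $\Ker p_j$ is a vector bundle on $\mathbb P^2$. In its bundle of hyperplanes, let $Z$ be the closed set of those which contain $\im\iota_j$. It is projective, and it maps onto $\mathbb P^2$ by \eqref{eq:hecke}, since $(\alpha_j,\alpha_j)=2$. Choose an irreducible surface $Z'\subseteq Z$ which maps onto $\mathbb P^2$, with degree $d>0$.

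The modified solutions are stable of weight $0$, and define a morphism $f:Z'\to\M(\lambda,0)$. The second modification does not change $\V_i$. Hence $\int_{Z'}f^*\ch_2(\V_i)=-d/2\neq0$.\eop

\rem The weight $2\alpha_i+\alpha_j$ is the highest weight of the module $S^3\C^3$ for the subalgebra $\mathfrak{sl}_3$ at the vertices $i,j$. This module has a zero weight and is not self--dual. Proposition \ref{pr:surface} is thus a geometric counterpart of the criterion of \cite[\S4.3]{MTL}.

\subsection{Proof of theorem \ref{th:main}}

If $\omega$ is minuscule, so is $\omega^*$, and proposition \ref{pr:minuscule} applies. In all the other cases, the highest weight $\lambda$ of $X$ is admissible, and we claim that it satisfies the assumption of proposition \ref{pr:surface}.

Assume first that $\lambda=\omega+\omega^*$, with $\omega$ not minuscule. Then $L_\omega$ has a weight $\nu$ such that $m=(\nu,\alpha)\geq2$ for some root $\alpha$. Since $-s_\alpha\nu$ is a weight of $L_{\omega^*}$, the sum $\nu-s_\alpha\nu=m\alpha$ is a weight of $L_\omega\otimes L_{\omega^*}$. This tensor product has the same set of weights as $L_\lambda$. The weights of $L_\lambda$ form unbroken root strings, and all roots are conjugate, so twice any root is a weight of $L_\lambda$. For adjacent $i,j$, the $\alpha_j$--string from $2\alpha_i$ to $s_j(2\alpha_i)=2\alpha_i+2\alpha_j$ contains $2\alpha_i+\alpha_j$, as claimed.

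Assume next that $\lambda$ is one of the weights listed in (ii). Write $\vartheta=\omega_k$ and $\eta=2\vartheta-\alpha_k$. The weight $\eta$ equals $\omega_4$, $\omega_3$, $\omega_7$ in types $E_6,E_7,E_8$ respectively. The tables of \cite{Bo} show that $\lambda-\eta$ is a sum of simple roots, so $\eta$ is a weight of $L_\lambda$. The roots $\vartheta$ and $-\alpha_k$ form a base of the subsystem of type $A_2$ cut out by their span. Some Weyl group element therefore carries them to adjacent simple roots $\alpha_i,\alpha_j$, and it carries $\eta$ to $2\alpha_i+\alpha_j$. This proves the claim.

By proposition \ref{pr:surface} and \eqref{eq:ch}, we now have $\Theta^*\ch_2(\V_i)=-\ch_2(\V_i)\neq0$ for some $i$. Hence $\Theta^*$ does not fix the equivariant class $\ch_2(\V_i)\in H_T^*(X)$. Since $H_T^*(X)$ embeds in $QH(X)$, lemma \ref{le:criterion} shows that this class is not in $\D(X)$. Both eigenspaces of $\Theta^*$ are non--zero, and by the same lemma they decompose the quantum connection.\eop

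\noindent{\sc Proof of corollary \ref{co:dynkin}.} In type $A$ all fundamental weights are minuscule, and proposition \ref{pr:minuscule} applies. In types $D$ and $E$, the highest root is a fundamental weight which is not minuscule.\eop

\section{The subalgebra generated by divisors}\label{se:exact}

\subsection{The eigenspaces of $\Theta$}

Let $X=\M(\omega+\omega^*,0)$. Write $W=W'\oplus W''$ for the decomposition into eigenlines of $T_w$, where $W'$ is the framing corresponding to $\omega$. By theorem \ref{th:facts}, the connected components of $X^{T_w}$ are the
$$F_\nu=\M(\omega,\nu)\times\M(\omega^*,-\nu),$$
where $\nu$ ranges over the weights of $L_\omega$. Set $m_\nu=\dim H^*(\M(\omega,\nu),\C)$.

\begin{proposition}\label{pr:flip}
$\Theta$ preserves each $F_\nu$. There is an isomorphism $F_\nu\cong\M(\omega,\nu)^2$ under which it exchanges the two factors. The $+1$ and $-1$ eigenspaces of $\Theta^*$ on $QH(X)$ have dimensions
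$$\sum_\nu\binom{m_\nu+1}{2}\qquad\text{and}\qquad\sum_\nu\binom{m_\nu}{2}.$$
\end{proposition}

\pf The map \eqref{eq:chevalley} is compatible with direct sums. Since the form on $W$ is alternating, $\phi$ identifies $W'$ with $(W'')^t$ and $W''$ with $(W')^t$. Thus $\Theta$ acts on $F_\nu$ by
$$(x',x'')\longmapsto\bigl((Sx'')^t,(Sx')^t\bigr).$$
The two maps appearing here are inverse to each other because $\Theta^2=1$. We use one of them to identify the two factors. The dimensions then follow from the localisation theorem and the K\"unneth formula, since there is no odd cohomology.\eop

\subsection{Kleinian resolutions}

The variety $\M(\vartheta,\nu)$ is a point if $\nu$ is a root, and is empty unless $\nu\in R\cup\{0\}$. The surface $\Sigma=\M(\vartheta,0)$ is the minimal resolution of $\C^2/\Gamma$, where $\Gamma\subset SL_2$ is the finite group corresponding to $\g$ \cite{Kr}. The group $\C^*$ acts on it through the scalars on $\C^2$, and the classes $c_1(\V_i)$ form a basis of $H^2(\Sigma,\C)$. In particular, $m_0=\ell+1$.

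Let $t$ be the equivariant parameter of $\C^*$, and identify the span $\mathfrak h$ of the exceptional curves with the span of the roots. By Bryan and Gholampour \cite{BG}, the quantum cohomology of $\Sigma$ is spanned by $1$ and $\mathfrak h$, with product
\begin{equation}\label{eq:BG}
x*y=-|\Gamma|\,t^2(x,y)+t\sum_{\alpha>0}(\alpha,x)(\alpha,y)\,\frac{1+q^\alpha}{1-q^\alpha}\,\alpha.
\end{equation}
The Poincar\'e pairing is given by $\langle1,1\rangle=1/(|\Gamma|t^2)$, $\langle1,x\rangle=0$ and $\langle x,y\rangle=-(x,y)$.

\begin{lemma}\label{le:sums}
Let $t=\sqrt{-1}$, and assume that $|q^\alpha|=1$ and $q^\alpha\neq1$ for all $\alpha\in R$. For generic $x\in\mathfrak h$, let $\chi_0,\ldots,\chi_\ell$ be the eigenvalues of $x*$. Then the sums $\chi_r+\chi_s$, $0\leq r\leq s\leq\ell$, are pairwise distinct.
\end{lemma}

\pf For these values of $t$ and $q$, the structure constants \eqref{eq:BG} are real, and the pairing is negative definite on the real span of $1$ and the roots. The multiplication operators commute and are self--adjoint, so the algebra $\C\oplus\mathfrak h$ is semisimple.

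Its $\ell+1$ characters are linearly independent, and all take the value $1$ on the unit. Their sums in unordered pairs are therefore distinct, and remain distinct on restriction to $\mathfrak h$.\eop

\subsection{The formula of Maulik and Okounkov}

Set $H(\lambda)=\bigoplus_\mu H_T^*(\M(\lambda,\mu))$, and write $c_1(\xi)=\sum\xi_ic_1(\V_i)$ for $\xi=\sum\xi_i\omega_i$. In \cite[Ch.~5]{MO}, a Lie algebra is constructed which acts on each $H(\lambda)$ by Lagrangian correspondences. Its root vectors $e_{\pm\alpha}$ change $v$ by $\pm\alpha\neq0$. Sums over $\alpha>0$ below are taken over dual bases of opposite root spaces, and $\hbar$ is the weight of the symplectic form, with the sign convention of \cite{MO}.

\begin{theorem}[{\cite[\S\S10.1--10.2]{MO}}]\label{th:MO}\hfill
\begin{enumerate}
\item[(i)] Up to a scalar operator and a substitution $q^{\alpha_i}\mapsto\pm q^{\alpha_i}$, quantum multiplication by $c_1(\xi)$ on $\M(\lambda,\mu)$ is
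$$\mathsf Q(\xi)=c_1(\xi)+\hbar\sum_{\alpha>0}(\xi,\alpha)\,\frac{q^\alpha}{1-q^\alpha}\,e_\alpha e_{-\alpha}.$$
\item[(ii)] If $\lambda=\lambda'+\lambda''$, the stable envelope identifies $H(\lambda)$ with $H(\lambda')\otimes H(\lambda'')$ after localisation. Under this identification, $e_{\pm\alpha}$ acts as $e_{\pm\alpha}\otimes1+1\otimes e_{\pm\alpha}$, and $c_1(\xi)$ acts as
$$c_1(\xi)\otimes1+1\otimes c_1(\xi)-\hbar\sum_{\alpha>0}(\xi,\alpha)\,e_{-\alpha}\otimes e_\alpha.$$
\end{enumerate}
\end{theorem}

\subsection{Proof of theorem \ref{th:exact}}

Let $QH^\pm$ be the eigenspaces of $\Theta^*$ on $QH(X)$. By proposition \ref{pr:flip},
$$\dim QH^+=N:=|R|+\binom{\ell+2}{2},\qquad\dim QH^-=\binom{\ell+1}{2}.$$
Their sum is $|R|+(\ell+1)^2$. We claim that, for a suitable $\xi$, the operator $\mathsf Q(\xi)$ on $QH(X)$ has at least $N$ distinct eigenvalues.

The classes $c_1(\V_i)$ are independent on $X$, since they are so on $\Sigma\times\{\mathrm{pt}\}\subset F_0$. The $q^{\alpha_i}$ are thus independent variables, and $\mathsf Q(\xi)$ is rational in them. Specialising parameters cannot increase the number of distinct eigenvalues, so it suffices to prove the claim at one numerical value. Take $t=\sqrt{-1}$, take the $q^{\alpha_i}$ generic on the unit circle, and let $\pm a$ be the weights of $W'$ and $W''$.

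By theorem \ref{th:MO}, the cohomology of $X$ is identified with
$$\bigoplus_{\nu\in R\cup\{0\}}H_\nu\otimes H_{-\nu},\qquad H_\nu=H^*_{\C^*}(\M(\vartheta,\nu))\big|_{t=\sqrt{-1}}.$$
The framing torus acts trivially on $\M(\vartheta,\nu)$. The $e_{\pm\alpha}$ on each factor are therefore independent of $a$, and $c_1(\xi)$ depends on $a$ only through the weight of the framing on the tautological bundles. The dimension vectors of the two factors are $\vartheta-\nu$ and $\vartheta+\nu$. Hence
$$\mathsf Q(\xi)=aA+B,$$
where $A$ acts on $H_\nu\otimes H_{-\nu}$ as the scalar $-2(\xi,\nu)$, and $B$ is independent of $a$.

The terms $e_{\pm\alpha}\otimes e_{\mp\alpha}$ change $\nu$. The diagonal block of $B$ at $\nu=0$ is therefore
$$B_0=\mathsf Q_\Sigma(\xi)\otimes1+1\otimes\mathsf Q_\Sigma(\xi),$$
up to a scalar, where $\mathsf Q_\Sigma(\xi)$ is the operator of theorem \ref{th:MO} for $\Sigma$. Choose $\xi$ generic. The scalars $(\xi,\nu)$ are then pairwise distinct, and $B_0$ has $\binom{\ell+2}{2}$ distinct eigenvalues by lemma \ref{le:sums}.

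As $a\to\infty$, the eigenvalues of $aA+B$ are $-2a(\xi,\nu)+\beta+o(1)$, where $\beta$ ranges over the eigenvalues of the diagonal block of $B$ at $\nu$. For large generic $a$, we obtain at least $\binom{\ell+2}{2}$ distinct eigenvalues from $\nu=0$, and one more from each root. This proves the claim.

It follows that the minimal polynomial of $D=c_1(\xi)$ in $QH(X)$ has at least $N$ distinct roots. Since
$$\K[D]\subseteq\D(X)\subseteq QH^+$$
and $\dim QH^+=N$, these three algebras coincide and are semisimple.

Finally, let $\mathfrak n$ be the nilradical of $QH(X)$. It is stable under $\Theta^*$ and meets $QH^+$ trivially, so $\mathfrak n\subseteq QH^-$. In particular, it is orthogonal to $QH^+$. Moreover, $\mathfrak n*QH^-\subseteq\mathfrak n\cap QH^+=0$, so $\mathfrak n$ is also orthogonal to $QH^-$. Since the pairing is non--degenerate, $\mathfrak n=0$.\eop

\subsection{A conjecture}

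Theorem \ref{th:exact} suggests the following analogue of the conjecture made in \cite[\S7.3]{MTL} for the Casimir algebra.

\begin{conjecture}
For any admissible $\lambda$, the divisors generate the whole subalgebra of $QH(\M(\lambda,0))$ fixed by $\Theta$.
\end{conjecture}

It holds for $\lambda=2\vartheta$ by theorem \ref{th:exact}. It also holds for $\lambda=\omega+\omega^*$ with $\omega$ minuscule, by proposition \ref{pr:minuscule}.

\section{Quiver varieties with many involutions}\label{se:wild}

\subsection{The varieties $X_k$}

Let $Y=\M(2\vartheta,0)$ in type $D_4$. Its dimension vector is $4$ at the trivalent vertex and $2$ at the three others. Its framing is a two--dimensional space $W$ at the trivalent vertex, and $i^*=i$ for all $i$.

For a closed path $\gamma$ in $D_4$ based at the trivalent vertex, let $B_\gamma$ be the product of the $B_h$ along $\gamma$. Set
$$P_\gamma=b\,B_\gamma\,a:Y\longrightarrow\operatorname{End}(W).$$
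Write $P_\emptyset=ba$ for the trivial path, and $\bar\gamma$ for the reverse of $\gamma$.

\begin{lemma}\label{le:paths}
For $y\in Y$, we have
$$P_\gamma(\Theta y)=\pm\bigl(P_{\bar\gamma}(y)-\tr P_{\bar\gamma}(y)\bigr)\qquad\text{and}\qquad P_\emptyset(\Theta y)=P_\emptyset(y).$$
\end{lemma}

\pf By density we may assume that $y$ is costable, so that $\Theta y=\tau y$. Then $P_\gamma(\tau y)=\pm\phi^{-1}P_{\bar\gamma}(y)^\vee\phi$, with the sign $-$ for the trivial path. For any $P\in\operatorname{End}(W)$, we have $\phi^{-1}P^\vee\phi=\tr P-P$. Finally, summing the traces of the equations \eqref{eq:moment} gives $\tr P_\emptyset=0$.\eop

Form a tree by joining a new vertex $0$ to the trivalent vertices of $k$ copies of $D_4$, with the new edges oriented away from $0$. Put $v_0=2$, and give each copy the dimension vector of $Y$. Frame the vertex $0$ alone, by a space $W_0$ of any dimension $n\geq2$. Let $X_k$ be the resulting quiver variety.

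A stable solution restricts to a stable solution on each copy of $D_4$, with framing $W=V_0$. Thus $X_k=Z/GL(V_0)$, where $Z$ is the set of tuples
$$(y_1,\ldots,y_k,a_0,b_0)\in Y^k\times\operatorname{Hom}(W_0,V_0)\times\operatorname{Hom}(V_0,W_0)$$
satisfying the following two conditions:
\begin{enumerate}
\item[(a)] $a_0b_0=\sum_lP_\emptyset(y_l)$;
\item[(b)] $\im a_0$ generates $V_0$ under the operators $P_\gamma(y_l)$.
\end{enumerate}

\subsection{Proof of theorem \ref{th:wild}}

By lemma \ref{le:paths}, replacing one $y_l$ by $\Theta y_l$ preserves (a) and (b). By theorem \ref{th:Theta}, this operation commutes with $GL(V_0)$ and with $T$. We obtain an action of $G=(\Z/2)^k$ on $X_k$ which commutes with $T$.

The group $G$ fixes $c_1(\V_0)$. Every other $c_1(\V_i)$ is induced by a tautological class in $H^2_{GL(W)}(Y)\subseteq H^2_{T_w}(Y)$, on one of the factors $Y$. That class is fixed by $\Theta$, by lemma \ref{le:criterion}. Hence lemma \ref{le:criterion} applies to every non--trivial element of $G$.

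By theorem \ref{th:facts}, the fixed locus of the framing torus on $X_k$ has a component $F$ on which two of the eigenlines of $W_0$ each carry the dimension vector $v/2$. Consider the quiver variety of dimension $v/2$ framed by one line. On it, $a_0$ is an isomorphism by stability, and taking traces in \eqref{eq:moment} gives $b_0=0$. This variety is therefore $\Sigma^k$, and
$$F=(\Sigma\times\Sigma)^k=F_0^k,$$
where $F_0\subset Y$ is the component considered in proposition \ref{pr:flip}. The group $G$ preserves $F$, and its $l$th generator acts by $\Theta$ on the $l$th factor.

We have $\dim H^*(\Sigma,\C)=5$, so the eigenspaces of $\Theta$ on $H^*(F_0,\C)$ have dimensions $15$ and $10$. Thus $H^*(F,\C)$ has dimension $25^k$, contains all $2^k$ characters of $G$, and has invariants of dimension $15^k$.

(i) By localisation, every character of $G$ occurs in $H_T^*(X_k)$. As in lemma \ref{le:criterion}, the isotypic components are free modules and are preserved by $\nabla$. They give the required decomposition.

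(ii) The component $F$ defines a $G$--invariant idempotent in localised equivariant cohomology. Since $\Lambda$ is a complete local ring, this lifts uniquely to an idempotent $e$ for the quantum product on $H^*_T(X_k)\otimes\Lambda$. By uniqueness, $e$ is $G$--invariant.

The isotypic components of $e*(H^*_T(X_k)\otimes\Lambda)$ are free $\Lambda$--modules, so their ranks can be computed at $q=0$. Hence $e*QH(X_k)$ has dimension $25^k$, and its invariants have dimension $15^k$. These invariants contain $e*\D(X_k)$. If $r$ elements generate $QH(X_k)$ as a module over $\D(X_k)$, we conclude that $25^k\leq r\cdot15^k$.\eop

\end{document}
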